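# Short proofs of the recognition theorems for k-convex polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Aurenhammer, Demaine, Hurtado, Ramos and Urrutia proved that recognizing $k$-convex polygons is 3SUM-hard, already for $k=4$, and takes $O(n\log n)$ time for $k=2$. We give simpler proofs of both theorems. The first uses one zigzag of fixed width per input number. The second uses a single plane sweep, which is fast because every bitangent of a 2-convex polygon supports its convex hull. Neither proof assumes general position.

## 1. Introduction

A *polygon* $P$ is a simple polygon together with its interior. It is *$k$-convex* if every line meets it in at most $k$ connected components.

A line $L$ is *generic* if it contains no vertex of $P$. The number $\operatorname{cr}(L)$ of edges that such a line crosses is even, and $L\cap P$ has $\operatorname{cr}(L)/2$ components. The *stabbing number* of $P$ is the maximum of $\operatorname{cr}(L)$. The 3SUM problem asks whether three of $n$ given integers sum to zero. Running times refer to the real RAM.

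We reprove the two main theorems of Aichholzer et al. [1] on recognizing $k$-convexity. Theorem numbers and descriptions of proofs refer to the arXiv version of that paper.

**Theorem A** ([1, Theorem 1 and Corollaries 1, 2]). *From $n$ integers one can construct, in $O(n\log n)$ time, a polygon $P$ with $O(n)$ vertices such that:*

- *if three of the integers sum to zero, some generic line crosses at least 10 edges of $P$;*
- *otherwise $P$ is 4-convex, and so has stabbing number at most 8.*

*Hence it is 3SUM-hard to compute the stabbing number of a polygon, to find the least $k$ for which it is $k$-convex, and to decide whether it is 4-convex.*

**Theorem B** ([1, Theorem 3], announced in [2]). *Whether a polygon with $n$ vertices is 2-convex can be decided in $O(n\log n)$ time and $O(n)$ space.*

### Previous proofs

I know of no proofs of these theorems other than those of the original authors.

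For Theorem A, they place the numbers on the cubic $y=x^3$, following Gajentaan and Overmars [8]. At each point they cut a thin slot of depth $\varepsilon$ and width $2\varepsilon^2$, where $\varepsilon$ depends on the input. A determinant identity and a perturbed determinant estimate show when three short segments have a common transversal. The slots are then treated as such segments.

For Theorem B, they proceed in four steps:

1. They characterize 2-convexity by inner tangents and inflection edges, using geodesic paths and a case analysis of crossing patterns.
2. They shoot rays from all reflex vertices, using the geodesic-triangulation data structure of Chazelle et al. [6].
3. A second geodesic argument expresses inner tangents in terms of "critical ranges".
4. They test those ranges with a search tree.

### What is new

Our proof of Theorem A keeps the cubic and the gap between 8 and 10, but replaces each slot by a zigzag of width $1/2$. It needs no small parameter and no determinant. Soundness comes down to the fact that an integer of absolute value at most $3/4$ is zero.

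Our proof of Theorem B replaces all four steps by one textbook sweep. The new ingredient is Lemma 2, a short count of sign changes. No geodesics, triangulations, ray shooting or characterization are needed. The correspondence between bitangents and self-crossings of the dual curve is classical, and sweeps have been used to find bitangents before, for example in [9]. Our observation is that 2-convexity permits only linearly many such crossings.

Lemma 2 also leads to a characterization with a single condition, an alternative to the one in [1]. It is not used for Theorems A and B.

**Theorem C.** *A polygon with no three collinear vertices is 2-convex if and only if each of its bitangents is a supporting line.*

The 3SUM hypothesis was recently refuted [3]. Theorem A is a reduction and remains valid, but it is no longer evidence for a quadratic lower bound; see [7] for a discussion of geometric problems. The results of [1] on triangulation, convex subsets and transversals are not treated here.

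## 2. Proof of Theorem A

Solutions with a repeated value have the form $(a,a,-2a)$ and can be found by sorting and binary search. If there is one, replace the input by $\{-1,0,1\}$. Otherwise discard duplicates. We now have a sorted set $A$ of integers and ask for three *distinct* elements with sum zero.

Put $p(t)=(t,t^3)$. For a line $L\colon y=\alpha x+\beta$, write
$$\varphi(x,y)=y-\alpha x-\beta,\qquad f(t)=\varphi(p(t))=t^3-\alpha t-\beta .$$
The polynomials $f$ that arise are exactly the real monic cubics whose roots sum to zero.

### Construction

For $a\in A$, let
$$u_a=p\left(a-\tfrac14\right),\qquad v_a=p\left(a+\tfrac18\right),\qquad w_a=p\left(a+\tfrac14\right),\qquad m_a=\tfrac34u_a+\tfrac14w_a .$$
Join all the points $u_a$ and $w_a$ from left to right. This gives the graph of an increasing piecewise linear function $g$ on an interval $[x_0,x_1]$. Let $Q$ be the polygon under this graph:
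$$Q=\{(x,y): x_0\le x\le x_1,\ \ g(x_0)\le y\le g(x)\}.$$
**The polygon $P$ is obtained from $Q$ by replacing each edge $u_aw_a$ with the zigzag $u_a\,v_a\,m_a\,w_a$.**

The points $u_a,v_a,w_a$ are not collinear, because their abscissas sum to $3a+\frac18\ne0$. So each zigzag is a simple path. Apart from its ends, it lies in the open axis-parallel rectangle with opposite corners $u_a,w_a$. These rectangles are disjoint, and each meets no edge of $Q$ other than its own diagonal.

Thus $P$ is a simple polygon. It arises from $Q$ by attaching or cutting away, for each $a$, the triangle $T_a=u_av_am_a$. It has $4|A|+1$ vertices, and scaling by 512 makes all its coordinates integers.

### A solution gives ten crossings

Let $a,b,c\in A$ be distinct with $a+b+c=0$. Take the line $L$ with $f(t)=(t-a)(t-b)(t-c)$. Since $f$ changes sign at $a$ and has no other root within distance $\frac14$ of it, $L$ strictly separates $u_a$ from $v_a$ and $w_a$. Since $|a-b|,|a-c|\ge1$,
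$$\left|\frac{\varphi(w_a)}{\varphi(u_a)}\right|=\left|\frac{a-b+\frac14}{a-b-\frac14}\right|\cdot\left|\frac{a-c+\frac14}{a-c-\frac14}\right|\le\left(\frac53\right)^2<3 .$$
So $\varphi(m_a)=\frac34\varphi(u_a)+\frac14\varphi(w_a)$ has the sign of $\varphi(u_a)$. Hence $L$ crosses all three edges of the zigzag at $a$, and likewise at $b$ and $c$. A nearby generic line crosses the same nine edges, and so by parity at least ten.

### Five components give a solution

First, every line $L$ meets $Q$ in at most two components. This is clear if $L$ is vertical. Otherwise $L\cap Q$ is described by
$$g(x_0)\le\alpha x+\beta\qquad\text{and}\qquad g(x)-\alpha x-\beta\ge0 .$$
The first condition defines an interval. The function in the second is a piecewise linear interpolant of $f$. Three components would therefore give five interpolation nodes at which $f$ is, in order, $\ge0,\ <0,\ \ge0,\ <0,\ \ge0$. Then the quadratic $f'$ would change sign three times, which is impossible.

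Attaching $T_a$ adds a convex set. Cutting it away removes a convex set, namely $T_a$ without its closed sides $u_av_a$ and $v_am_a$. Either operation creates at most one more component on $L$, and none if $L$ misses $T_a$.

So a line $L$ that meets $P$ in at least five components meets three distinct triangles $T_a,T_b,T_c$. In particular, it is not vertical. Since $T_a$ lies in the convex hull of $u_a,v_a,w_a$, these three points cannot all be strictly on one side of $L$. Hence $f$ has a root within $\frac14$ of $a$, and likewise of $b$ and of $c$. These three roots are distinct, so they sum to zero. Therefore $|a+b+c|\le\frac34$, which forces $a+b+c=0$. ∎

## 3. Proof of Theorem B

The first lemma serves only to dispose of lines through vertices.

**Lemma 1.** *$P$ is 2-convex if and only if $\operatorname{cr}(L)\le4$ for every generic line $L$.*

*Proof.* "Only if" is clear. Conversely, suppose a line $L$ has points $x,y,z$ in three different components of $L\cap P$. Fix two points of $L\setminus P$ that separate them. It suffices to find lines arbitrarily close to $L$ that meet the interior of $P$ arbitrarily near each of $x,y,z$. Such a line still leaves $P$ near the two separating points, and all this survives a perturbation to a generic line, which then has $\operatorname{cr}\ge6$.

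If $P$ lies on one side of $L$, translate $L$ slightly to that side. Otherwise $L$ meets the interior of $P$, which is connected, so we may choose $x$ to be an interior point. Then take a line through interior points close to $y$ and $z$. ∎

A line is *tangent at* a vertex $v$ if it contains $v$ and the two neighbours of $v$ lie strictly on the same side of it. A *bitangent* is a line that is tangent at two or more vertices. A line meeting $P$ is *supporting* if $P$ lies in one of its closed half-planes.

**Lemma 2.** *Every bitangent of a 2-convex polygon is supporting. Consequently, each vertex lies on at most two bitangents.*

*Proof.* Let $L$ be tangent at $u$ and $v$, which are then not adjacent. Suppose there are vertices strictly on both sides of $L$. Move $L$ slightly to a generic line $L'$ that separates $u$ from its neighbours and $v$ from its neighbours. This is possible because a line can be displaced independently at two of its points.

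Give each vertex a sign according to its side of $L'$. Then $\operatorname{cr}(L')$ is the number of sign changes around the polygon. Flipping the signs of $u$ and $v$ removes four changes. At least two remain, because the vertices off $L$ still show both signs. Thus $\operatorname{cr}(L')\ge6$, a contradiction.

A supporting line through two vertices contains an edge of the convex hull, and a point of the hull lies on at most two such lines. ∎

### The dual picture

Identify the line $y=sx+t$ with the point $(s,t)$. For a vertex $v=(x_v,y_v)$, put $h_v(s)=y_v-sx_v$. Then $v$ is below the line $(s,t)$ exactly when $h_v(s)<t$.

Let $u,w$ be the neighbours of $v$. Each of the sets
$$\{s: h_v(s)<\min(h_u(s),h_w(s))\},\qquad \{s: h_v(s)>\max(h_u(s),h_w(s))\}$$
is an open interval, possibly empty or unbounded. Call the graphs of $h_v$ over these two intervals the *pieces* of $v$, and give them weights $+1$ and $-1$, respectively. There are at most $2n$ pieces, and they can be computed in $O(n)$ time. We need two facts.

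**(a)** *If $P$ is 2-convex, each piece meets other pieces in at most two points.*

Indeed, the points on the pieces of $v$ are lines tangent at $v$, and the two pieces of $v$ are disjoint. So a point where a piece of $v$ meets another piece is a bitangent through $v$. Apply Lemma 2.

**(b)** *If $L=(s,t)$ is generic and parallel to no edge, then $\operatorname{cr}(L)/2$ is the total weight of the pieces passing below the point $(s,t)$.*

Indeed, direct each edge towards the endpoint $v$ with larger $h_v(s)$. Then $\operatorname{cr}(L)$ is the sum of outdegree minus indegree over the vertices below $L$. A vertex contributes $+2$ if its positive piece is present at $s$, contributes $-2$ if its negative piece is, and contributes $0$ otherwise.

### The algorithm

Run the Bentley–Ottmann sweep [4] on the pieces. We recall its standard form, which allows many segments through one point [5, Section 2.1].

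A vertical line moves from left to right, and a balanced tree lists the pieces it meets from bottom to top. The *events* are the endpoints and crossing points of pieces. At an event, the pieces ending at or passing through that point are deleted, and those starting at or passing through it are inserted in their new order. Future crossings of at most two newly adjacent pairs are added to the event queue. An event involving $d$ pieces takes $O(d\log n)$ time.

In our case no two pieces overlap, since different vertices have different functions $h_v$. We start at $s=-\infty$ with the pieces unbounded to the left, sorted lexicographically by $(x_v,y_v)$.

In each tree node, also store the total weight and the largest prefix sum of the weights in its subtree. Both are computed from the children in constant time, so updates still take $O(\log n)$ time. The root holds the largest prefix sum of the whole list. Now apply three rules:

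1. **Reject** as soon as some piece reaches its third crossing point.
2. **Reject** if the largest prefix sum exceeds 2, either initially or after all events with a given abscissa have been processed.
3. **Accept** if the sweep ends without rejection.

**Correctness.** Rule 1 is correct by (a), and Rule 2 by (b). Conversely, suppose $P$ is not 2-convex. Lemma 1 gives a generic line with $\operatorname{cr}\ge6$. Perturb it so that its slope $s$ is finite and is neither the slope of an edge nor the abscissa of an event. By (b), the list at $s$ has a prefix sum of at least 3. So the algorithm has rejected by the time it reaches $s$.

**Cost.** Count the pairs consisting of a processed event and a piece involved in it. Each piece has at most two endpoints and, by Rule 1, at most three processed crossing points. In any other pair, the piece passes through an endpoint of another piece, and that point is not a crossing point. There is at most one such pair per endpoint.

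So there are $O(n)$ pairs, and hence $O(n)$ events and queue entries. The algorithm takes $O(n\log n)$ time and $O(n)$ space on every input. ∎

## 4. Proof of Theorem C

One direction is Lemma 2. For the other, suppose that no three vertices are collinear and that every bitangent is supporting.

Roll a tangent line once around $P$. That is, at each vertex $v$ in turn, rotate the line about $v$ through the tangents at $v$, from the line of the incoming edge to the line of the outgoing edge. Whenever the line contains only the pivot vertex, let $r$ be the number of edges it crosses, not counting the two at the pivot.

We claim that $r\le2$ throughout. Start at a line that supports $P$ at a single vertex, where $r=0$. Three things can happen.

- *The line passes another vertex at which it is not tangent.* One crossed edge replaces another, so $r$ is unchanged.
- *The line passes another vertex at which it is tangent.* At that moment it is a bitangent, hence supporting, so it meets $P$ in those two vertices only. Just afterwards, $r\le2$.
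- *The pivot moves from $v$ to the next vertex $w$.* Let $u,v,w,z$ be consecutive vertices. Just before the move, $wz$ is counted exactly when $u$ and $z$ are on opposite sides of the line $vw$. Just afterwards, $uv$ is counted under the same condition. No other edge is affected, so $r$ is unchanged.

This proves the claim.

Now take a generic line $L$ meeting $P$, and perturb it so that it is parallel to no line through two vertices. Translate it until it first becomes tangent at a vertex. Passing a vertex without tangency does not change the number of crossings, so $\operatorname{cr}(L)\le r+2\le4$. By Lemma 1, $P$ is 2-convex. ∎
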